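\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\newtheorem*{problem}{Problem}

\newcommand{\val}{\mathsf{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\ERS}{\exists\mathbb{R}^{\Sigma}}

\title{Dicey Games: Bounded Cores and Exact Complexities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A team of $n$ players must all match the Devil's call of Heads or Tails, and every two of them share a source of randomness. How often can they win? Brice, Henzinger and Thejaswini, who introduced such \emph{dicey games}, conjectured that the team should split into pairs tossing fair coins, plus one triangle if $n$ is odd. We show that this is true for every even $n$ and false for every odd $n\ge5$.

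We then prove that the predicted shape is right up to a bounded number of players: some optimal strategy consists of isolated pairs and a core whose size does not depend on $n$. For odd $n$, the value is $(c-O(1/n))2^{-n/2}$ for an algebraic number $c\in(0.787,1)$. We also settle the complexity of the threshold problem for general dicey games. It is $\NEXP$-complete, and it is $\ERS$-complete when each player sees boundedly many dice.
\end{abstract}

\section{Introduction}

Ada, Bertrand, Claude and the Devil each say Heads or Tails, and the first three win if all four calls agree. The Devil knows the team's strategy but does not see its random choices. The team can therefore count on the smaller of two probabilities: that of a unanimous Heads and that of a unanimous Tails.

Suppose that every two team players share a \emph{die}, a uniform random number in $[0,1]$. In the \emph{triangle strategy} with threshold $\alpha$, a player says Heads when both of her dice exceed $\alpha$. The two probabilities are then
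\[
a_3(\alpha)=(1-\alpha)^3\qquad\text{and}\qquad b_3(\alpha)=3\alpha^2-2\alpha^3 .
\]
They coincide when $\alpha^3-3\alpha+1=0$, with common value $\beta=0.27806\ldots$. Brice, Henzinger and Thejaswini~\cite{BHT} proved that this is optimal.

Now let two more players join. If they toss a fair coin together while the first three play as before, the team wins with probability $\beta/2$. It was conjectured in~\cite{BHT} that fair pairs, with one triangle when the team is odd, are always optimal. The value $\val_n$ for $n$ players would then be $2^{-n/2}$ for even $n$ and $2^{-(n-3)/2}\beta$ for odd $n$. Almost all of the $\binom n2$ dice would be useless.

\begin{question}
When every two of $n$ players share a die, what does an optimal strategy look like?
\end{question}

\subsection{Our results}

We first decide the conjecture for every $n$.

\begin{theorem}\label{thm:conj}
If $n$ is even, then $\val_n=2^{-n/2}$. If $n\ge5$ is odd, then $\val_n>2^{-(n-3)/2}\beta$.
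\end{theorem}

This leaves the possibility that large odd teams profit from ever more intricate strategies. The two main theorems of~\cite{BHT} give a normal form in which each player still has a table of $2^{n-1}$ entries, and an exponential bound on the size of an optimal strategy. Our main result is a much stronger normal form for this game. An \emph{isolated pair} consists of two players who both announce the outcome of a possibly biased coin that nobody else reads.

\begin{theorem}[Bounded core]\label{thm:core}
There is an odd constant $N\ge3$ with the following property. For every odd $n\ge N$, some optimal strategy consists of $(n-N)/2$ isolated pairs, all with the same bias, and a core of $N$ players who use only the dice they share among themselves.
\end{theorem}

\begin{corollary}\label{cor:value}
There is an algebraic number $c$ with $0.787<c<1$ such that $\val_n=(c-O(1/n))\,2^{-n/2}$ for odd $n$. The value $\val_n$ and an optimal strategy can be computed exactly in time polynomial in $n$.
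\end{corollary}

The conjectured constant was $2^{3/2}\beta<0.7865$. We do not determine $c$ or the smallest $N$; see Section~\ref{sec:open}.

Our last result concerns arbitrary dicey games. Deciding whether the team can guarantee a given payoff was shown in~\cite{BHT} to be $\NEXP$-hard and in $\mathsf{EXPSPACE}$. It was also shown to be $\ER$-hard when each player sees boundedly many dice. We find the exact complexity in both cases. Here $\ERS$ is the class of the existential theory of the reals with summation operators~\cite{BDLZ}.

\begin{theorem}\label{thm:complexity}
The threshold problem is $\NEXP$-complete, even if every player, including the Devil, has two actions. For each fixed $d\ge1$, its restriction to games in which each player sees at most $d$ dice is $\ERS$-complete.
\end{theorem}

\subsection{Earlier work}

\paragraph{Games and networks.}
The model, the grid theorem and the reductions that we adapt come from~\cite{BHT}. Subsequent work~\cite{BHMST} studies teams without shared randomness on graphs. Independent shared sources also appear in the study of network nonlocality. There, Rosset, Gisin and Wolfe~\cite{RGW} bounded the number of values that a source needs, and Renou et al.~\cite{RWB} constrained correlations using Finner's inequality~\cite{Finner}. Our even case is a direct application of that inequality.

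\paragraph{Extremal combinatorics.}
The bound $2^{-n/2}$ has an analogue for families of graphs whose pairwise intersections have no isolated vertex~\cite{CGFS}. The number $\beta$ also solves the max-min problem for the densities of triangles and independent triples in a graph, which Huang et al.~\cite{HLNPS} treated by shifting. Our reduction to monotone strategies is a shifting argument as well.

\paragraph{Stability.}
Lemma~\ref{lem:dictator} combines an operator-norm bound of the kind used in~\cite{MS} with a form of the Friedgut--Kalai--Naor theorem~\cite{FKN,RS}. Deriving stability from entropy and Pinsker's inequality follows~\cite{EFKY}. These tools give approximate structure. The step from approximate to exact structure is the merging operation of Section~\ref{sec:merge}.

\subsection{Structure of the paper}

Section~\ref{sec:def} fixes notation. Section~\ref{sec:conj} proves Theorem~\ref{thm:conj}, Section~\ref{sec:core} proves Theorem~\ref{thm:core} and its corollary, and Section~\ref{sec:algo} proves Theorem~\ref{thm:complexity}. Section~\ref{sec:open} states what remains open. Appendix~\ref{app:tools} lists the classical results we use, and two technical proofs follow it.

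\section{Definitions}\label{sec:def}

\subsection{Dicey games}

\begin{definition}[Dicey game~\cite{BHT}]
A \emph{dicey game} has finitely many team players and a Devil, a finite set of actions for each of them, and an integer payoff for each tuple of actions. It also has finitely many \emph{dice}: independent uniform variables in $[0,1]$, each seen by a given set of team players. A \emph{strategy} of the team gives each team player a measurable map from the dice she sees to her actions. Its \emph{value} is the minimum of the expected payoff over the Devil's actions.
\end{definition}

As in~\cite{BHT}, payoffs are encoded by an if-then-else list. Each entry fixes the actions of some players and names a payoff, and the first matching entry applies. We use the grid theorem in the form established by its proof in~\cite[Appendix~C]{BHT}.

\begin{theorem}[Grid theorem~\cite{BHT}]\label{thm:grid}
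Let the Devil have $k$ actions, and let $\sigma$ be a strategy. One can choose, for each die, $k$ rolls and a partition of $[0,1]$ into $k$ intervals with the following property. Replacing every roll in the $j$th interval by the $j$th chosen roll, and then playing $\sigma$, does not lower the expected payoff against any action of the Devil.
\end{theorem}

\subsection{Clique matching pennies}

There are $n\ge2$ team players, and one die $e=uv$ for every two players $u,v$. Given a strategy, let $A$ be the event that all team players say Heads and $B$ the event that all say Tails. Let $a$ and $b$ be their probabilities. Then $\val_n$ is the supremum of $\min(a,b)$. We write $f_v$ for the indicator that $v$ says Heads, and $g_v=1-f_v$.

A die can be split into finitely many independent dice. We may therefore describe a strategy using any finite family of independent random variables, as long as each is read by at most two players.

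\begin{definition}[Monotone strategy]
A strategy is \emph{monotone} if it reads each die $e$ only through a bit $x_e$, and each $f_v$ is non-increasing in every bit. The bit $x_e$ is $0$ with probability $p_e\in(0,1)$ and $1$ with probability $q_e=1-p_e$. We write $\pi$ for the joint law of the bits.
\end{definition}

\begin{lemma}\label{lem:monotone}
Every strategy can be replaced by a monotone one without lowering $a$ or $b$. Some monotone strategy is optimal.
\end{lemma}

\begin{proof}
Fix all dice except $e=uv$, and let $U,V$ be the conditional probabilities that $u,v$ say Heads. Let $u$ now say Heads when the roll of $e$ is at most $U$, and $v$ when it is at most $V$. This is legal because $U$ depends only on dice seen by $u$, and likewise for $V$. The two players now both say Heads with probability $\min(U,V)$, and both say Tails with probability $\min(1-U,1-V)$. Neither probability has decreased. The operation preserves monotonicity in the other dice, so we apply it to every die and then use Theorem~\ref{thm:grid} with $k=2$. A bit with $p_e\in\{0,1\}$ can be replaced by a fair bit that is ignored.

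Finally, there are finitely many choices for the functions $f_v$, and for each choice $\min(a,b)$ is continuous on the closed cube of biases.
\end{proof}

\section{Fair pairs and unfair pairs}\label{sec:conj}

\begin{lemma}\label{lem:finner}
Every strategy satisfies $ab\le2^{-n}$.
\end{lemma}

\begin{proof}
Each die is read by at most two players, so Finner's inequality gives $a\le\prod_v(\E f_v)^{1/2}$ and $b\le\prod_v(1-\E f_v)^{1/2}$. Multiply these and use $t(1-t)\le1/4$.
\end{proof}

For odd teams, the point is that a triangle with company need not be balanced. It can increase the product $a_3b_3$ and let a pair restore the balance.

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
For even $n$, fair pairs achieve $2^{-n/2}$, which is optimal by Lemma~\ref{lem:finner}.

For $n=5$, let three players use the triangle strategy with $\alpha=6/17$, so that $a_3=1331/4913$ and $b_3=1404/4913$. Let the other two form an isolated pair that says Heads with probability $1404/2735$. Then
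\[
a=b=\frac{1331\cdot1404}{4913\cdot2735}=\frac{1868724}{13437055}>0.13907,
\qquad\text{whereas}\qquad \frac\beta2<0.13904 .
\]
For larger odd $n$, add fair pairs.
\end{proof}

The conjecture is reported in~\cite{BHT} as verified for $n\le7$. For $n=5$, the discrepancy appears only in the fifth decimal place.

\section{Optimal strategies and their cores}\label{sec:core}

We first show that all but boundedly many players belong to pairs that almost always follow their common die. A player deviates from that die only when her other dice send her a rare \emph{signal}, and this helps only if her partner receives the same signal. We then take two pairs that benefit from signals and hand all their signals to one of them. This creates new coincidences and improves the strategy.

Fix an odd $n\ge3$ and an optimal monotone strategy. Define $\Lambda$ by $ab=2^{-n}\exp(-\Lambda)$. Fair pairs and one private coin achieve $2^{-(n+1)/2}$, so $0\le\Lambda\le\ln2$. Let
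\[
\mu=\pi(\,\cdot\mid A)\qquad\text{and}\qquad\nu=\pi(\,\cdot\mid B).
\]
All constants hidden in $O(\cdot)$ are absolute.

\subsection{Almost everybody has a partner}

\begin{lemma}[Appendix~\ref{app:dictator}]\label{lem:dictator}
There are numbers $\delta_v\ge0$ with $\sum_v\delta_v\le\Lambda$ and the following property. If $\delta_v$ is below an absolute constant, then $v$ sees a die $d(v)$ such that
\[
\pi(f_v\ne1-x_{d(v)})=O(\delta_v)\qquad\text{and}\qquad p_{d(v)}=\tfrac12+O(\sqrt{\delta_v}).
\]
\end{lemma}

Let $\pi_v,\mu_v,\nu_v$ be the marginals on the dice seen by $v$, and let $D$ denote relative entropy. Put
\[
\kappa_v=D(\mu_v\|\pi_v)+D(\nu_v\|\pi_v)-2\ln2 .
\]
Since $D(\mu\|\pi)+D(\nu\|\pi)=\ln(1/ab)$, Shearer's inequality gives $\sum_v\kappa_v\le2\Lambda$. The measures $\mu_v$ and $\nu_v$ are supported on $\{f_v=1\}$ and $\{f_v=0\}$, whose probabilities have product at most $1/4$. Hence
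\begin{equation}\label{eq:kappa}
\kappa_v\ge D\bigl(\mu_v\,\|\,\pi_v(\cdot\mid f_v=1)\bigr)+D\bigl(\nu_v\,\|\,\pi_v(\cdot\mid f_v=0)\bigr)\ge0 .
\end{equation}
The \emph{defect} of $v$ is $\eps_v=\delta_v+\kappa_v$. The defects sum to at most $3\Lambda$. From now on, $o(1)$ denotes a quantity that tends to $0$ with the defects of the players under discussion, uniformly in $n$ and in the strategy.

By \eqref{eq:kappa}, Pinsker's inequality and Lemma~\ref{lem:dictator}, the measures $\mu_v$ and $\nu_v$ are within total variation distance $o(1)$ of $\pi_v(\cdot\mid x_{d(v)}=0)$ and $\pi_v(\cdot\mid x_{d(v)}=1)$, respectively. This has two consequences. First, for every event $W$ determined by the dice of $v$ other than $d(v)$,
\begin{equation}\label{eq:close}
\mu(W)=\pi(W)+o(1)\qquad\text{and}\qquad\nu(W)=\pi(W)+o(1).
\end{equation}
Second, the marginals on the single die $d=d(v)$ satisfy
\begin{equation}\label{eq:cost}
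D(\mu_d\|\pi_d)+D(\nu_d\|\pi_d)=2\ln2+o(1).
\end{equation}

Call $v$ \emph{good} if $\eps_v\le\eps_0$. Here $\eps_0>0$ is an absolute constant, chosen so that for good $v$ the die $d(v)$ exists, $p_{d(v)}\in[1/3,2/3]$, and the left side of \eqref{eq:cost} is at least $\frac32\ln2$. Let $M$ be the set of dice $e=uv$ such that $u$ and $v$ are good and $d(u)=d(v)=e$. This is a matching, and we call its elements \emph{pairs}.

\begin{lemma}\label{lem:matching}
At most $O(\Lambda)$ players are not covered by $M$.
\end{lemma}

\begin{proof}
At most $3\Lambda/\eps_0$ players are not good. Let $J=\{d(v):v\text{ good}\}$. Charge each uncovered good player $u$ to the other endpoint $w$ of $d(u)$. If $w$ sees $j$ dice of $J$, it receives at most $j$ charges. If $j=1$ and $w$ is charged, then $w$ is not good, since otherwise $d(w)=d(u)$ would be in $M$. If $j\ge2$, superadditivity of relative entropy gives $\kappa_w\ge(\frac32j-2)\ln2\ge\frac j2\ln2$. There are thus at most $3\Lambda/\eps_0+4\Lambda/\ln2$ charges.
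\end{proof}

\subsection{Signals}

\begin{definition}[Signal]
Let $e=uv\in M$. The \emph{Heads signal} $H_u$ is the event that $u$ would say Heads for both values of $x_e$. The \emph{Tails signal} $T_u$ is defined likewise. We write $H_e=H_u\cap H_v$ and $T_e=T_u\cap T_v$, and we put $\lambda_e=p_e/q_e\in[1/2,2]$.
\end{definition}

Signals depend only on dice outside $M$. The event $H_u$ is decreasing and $T_u$ is increasing. Both have $\pi$-probability $O(\eps_u)$ by Lemma~\ref{lem:dictator}. The signals of $u$ and of $v$ are independent under $\pi$, because they involve disjoint sets of dice.

A player without a signal says Heads exactly when $x_e=0$. So, given the dice outside $M$, the probabilities that $u$ and $v$ both say Heads and both say Tails are, respectively,
\begin{equation}\label{eq:pair}
p_e\,(1-\one_{T_u\cup T_v})(1+\lambda_e^{-1}\one_{H_e})
\qquad\text{and}\qquad
q_e\,(1-\one_{H_u\cup H_v})(1+\lambda_e\one_{T_e}).
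\end{equation}

Signals can be arbitrarily rare, so the additive estimate \eqref{eq:close} will not be enough.

\begin{lemma}[Rare events stay rare]\label{lem:rare}
Let $W$ be an event determined by the dice outside $M$. Then $\mu(W)$ and $\nu(W)$ are $O(\pi(W)^{9/10})$. Moreover, $\pi(B'\cap W)=O(b\,\pi(W)^{9/10})$, where $B'$ is the event that everybody says Tails except possibly the members of at most two given pairs.
\end{lemma}

\begin{proof}
Let $P=\prod_{e\in M}p_e$, $Q=\prod_{e\in M}q_e$ and $Y=\prod_{e\in M}(1+2\cdot\one_{T_e})$. Each die affects at most two factors of $Y$, and $\sum_e\pi(T_e)=O(1)$. Finner's inequality gives
\[
\E Y^{10}\le\prod_{e\in M}\bigl(1+3^{20}\pi(T_e)\bigr)^{1/2}=O(1).
\]
Given the dice outside $M$, the pairs act independently. We use \eqref{eq:pair}, the bound $1\le3q_e$ for the exempted pairs, and H\"older's inequality to get
\[
\pi(B'\cap W)\le9Q\,\E[Y\one_W]=O\bigl(Q\,\pi(W)^{9/10}\bigr).
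\]
In particular $b=O(Q)$, and symmetrically $a=O(P)$. By Lemma~\ref{lem:matching},
\[
PQ\le4^{-|M|}=O(2^{-n})=O(ab)=O(Pb).
\]
Hence $Q=O(b)$, which proves the claims about $B'$ and $\nu$. The claim about $\mu$ is symmetric.
\end{proof}

\subsection{First-order conditions}

For a pair $e$, let $\eta_e=\max(\mu(H_e),\nu(T_e))$. By Lemma~\ref{lem:rare}, $\eta_e=o(1)$. For a die $d\notin M$, let $T_u^d$ be the event that $T_u$ holds after $x_d$ is set to $1$, and $H_u^d$ the event that $H_u$ holds after $x_d$ is set to $0$. These events contain $T_u$ and $H_u$, respectively, and do not depend on $x_d$.

\begin{lemma}\label{lem:first}
Let $e=uv$ and $e'=u'v'$ be distinct pairs whose members have sufficiently small defects. Then:
\begin{enumerate}
\item $|\lambda_e-\lambda_{e'}|=O(\eta_e+\eta_{e'})$;
\item $\nu(T_u^d)=o(1)$ for $d=uu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any die $d$, put $a_d=\partial a/\partial p_d$ and $b_d=-\partial b/\partial p_d$. By monotonicity, $a_d$ is the probability that $A$ holds with $x_d=0$ and fails with $x_d=1$. Likewise, $b_d$ is the probability that $B$ holds with $x_d=1$ and fails with $x_d=0$.

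Optimality implies $a_db_e=a_eb_d$. Otherwise the map $(p_d,p_e)\mapsto(a,b)$ would have an invertible Jacobian, and we could increase both $a$ and $b$.

We have $\pi(A\mid x_e=1)=\pi(A\cap H_e)$ and $a=\pi(A\mid x_e=1)+p_ea_e$. Hence $a_e=a(1-\mu(H_e))/p_e$, and symmetrically $b_e=b(1-\nu(T_e))/q_e$. Thus, for every die $d$,
\begin{equation}\label{eq:kkt}
\frac{b_d}b=\tau_e\,\frac{a_d}a,\qquad\text{where}\quad
\tau_e=\lambda_e\,\frac{1-\nu(T_e)}{1-\mu(H_e)}=1+o(1).
\end{equation}
Taking $d=e'$ gives $\tau_e=\tau_{e'}$, which proves the first claim.

Now let $d=uu'$. By \eqref{eq:close}, it suffices to show that $\pi(T_u^d)$ or $\mu(T_u^d)$ is $o(1)$. If $q_d\ge1/2$, then $\pi(T_u^d)\le2\pi(T_u)=o(1)$. So assume $p_d>1/2$. Then $\pi(H_u^d)\le2\pi(H_u)$, and likewise for $u'$. The event
\[
W=H_u^d\cup H_{u'}^d\cup T_v\cup T_{v'}
\]
therefore has $\pi(W)=o(1)$.

Suppose that $B$ holds with $x_d=1$ and fails with $x_d=0$. Then everybody except $u$ and $u'$ says Tails in both cases, and one of these two, say $u$, says Heads when $x_d=0$. If $x_e=1$, then $H_u^d$ holds. If $x_e=0$, then $T_v$ holds because $v$ says Tails. So $W$ holds, and Lemma~\ref{lem:rare} gives $b_d/b=o(1)$. By \eqref{eq:kkt}, $a_d/a=o(1)$.

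Finally, on $A\cap T_u^d$ the event $A$ holds with $x_d=0$ and fails with $x_d=1$. Hence $\mu(T_u^d)\le a_d/a=o(1)$.
\end{proof}

\subsection{Merging two pairs}\label{sec:merge}

Let $\sigma_e=\max(\pi(H_e),\pi(T_e))$. A pair is \emph{active} if $\sigma_e>0$. Its \emph{type} is Heads if $\sigma_e=\pi(H_e)$, and Tails otherwise.

\begin{lemma}\label{lem:merge}
There is an absolute constant $\eps_1>0$ such that no two active pairs of the same type have all four defects below $\eps_1$.
\end{lemma}

\begin{proof}
Let $e=uv$ and $e'=u'v'$ be active pairs of the same type, with $\eta_{e'}\le\eta_e$. We show that the strategy is not optimal if the four defects are small enough. Let $\Gamma$ be the largest of the eight numbers
\[
\pi(H_y\cap H_z),\quad\pi(T_y\cap T_z)\qquad(y\in\{u,v\},\ z\in\{u',v'\}).
\]
Then $\Gamma=o(1)$. After exchanging Heads with Tails and renaming players within pairs if necessary, we may assume $\Gamma=\pi(T_u\cap T_{v'})$.

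\paragraph{Some events are much rarer than $\Gamma$.}
Harris's inequality gives
\[
\pi(T_e)\pi(T_{e'})=\pi(T_u)\pi(T_{u'})\pi(T_v)\pi(T_{v'})\le\pi(T_u\cap T_{u'})\,\pi(T_v\cap T_{v'})\le\Gamma^2,
\]
and the same holds for Heads. As the types agree, $0<\sigma_e\sigma_{e'}\le\Gamma^2$. In particular $\Gamma>0$. By Lemmas~\ref{lem:rare} and~\ref{lem:first},
\begin{equation}\label{eq:loss1}
|\lambda_e-\lambda_{e'}|\,\eta_{e'}=O(\eta_e\eta_{e'})=O(\Gamma^{9/5}).
\end{equation}
The event $T_e\cap T_{e'}$ is the intersection of the four events $T_y\cap T_z$, and each die affects at most three of them. Finner's inequality gives $\pi(T_e\cap T_{e'})\le\Gamma^{4/3}$, and likewise for Heads. By Lemma~\ref{lem:rare},
\begin{equation}\label{eq:loss2}
\nu(T_e\cap T_{e'})+\mu(H_e\cap H_{e'})=O(\Gamma^{6/5}).
\end{equation}

\paragraph{A wasted coincidence.}
Let $G=(T_u\cap T_{v'})\setminus(T_v\cup T_{u'})$. On $G$, exactly one member of each pair has a Tails signal. Let $Z$ be the complement of $T_v^{vv'}\cup T_{u'}^{uu'}$. By Lemma~\ref{lem:first}, $\nu(Z)=1-o(1)$.

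Condition on all dice seen by neither $u$ nor $v'$. This determines $Z$ and leaves the probability of $T_u\cap T_{v'}$ equal to $\Gamma$. Both $T_u\cap T_{v'}$ and $B$ are increasing in the remaining dice, so Harris's inequality gives
\[
\pi(B\cap Z\cap T_u\cap T_{v'})\ge\Gamma\,\pi(B\cap Z).
\]
Since $Z\cap T_u\cap T_{v'}\subseteq G$, we obtain
\begin{equation}\label{eq:gain}
\nu(G)\ge(1-o(1))\,\Gamma .
\end{equation}

\paragraph{The new strategy.}
Players $u'$ and $v'$ become an isolated pair, saying Heads when $x_{e'}=0$. Player $u$ takes over the other dice of $u'$, and $v$ takes over those of $v'$. Each die is still read by at most two players.

Player $u$ says Tails if $T_u\cup T_{u'}$ holds. Failing that, she says Heads if $H_u\cup H_{u'}$ holds. If neither holds, she says Heads exactly when $x_e=0$. Player $v$ does the same with the signals of $v$ and $v'$. All other players keep their strategies. Let $\tilde a,\tilde b$ be the new probabilities of unanimity.

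Put $S=(T_u\cup T_{u'})\cap(T_v\cup T_{v'})$, which contains $T_e\cup T_{e'}\cup G$. Fix all dice except $e$ and $e'$. If one of the four players had a Heads signal, the old strategy contributed nothing to $b$. Otherwise, the four players now all say Tails with probability $q_eq_{e'}(1+\lambda_e\one_S)$. By \eqref{eq:pair}, the ratio of the new probability to the old one is
\[
\frac{1+\lambda_e\one_S}{(1+\lambda_e\one_{T_e})(1+\lambda_{e'}\one_{T_{e'}})}
\ \ge\ 1+\tfrac12\one_G-|\lambda_e-\lambda_{e'}|\,\one_{T_{e'}}-\one_{T_e\cap T_{e'}} .
\]
Taking expectations under $\nu$ and using \eqref{eq:loss1}--\eqref{eq:gain} gives
\[
\tilde b/b\ge1+\Gamma/2-o(\Gamma).
\]
The same computation applies to Heads, with $\lambda_e^{-1}$ and $\lambda_{e'}^{-1}$ and without the gain term. Since $|\lambda_e^{-1}-\lambda_{e'}^{-1}|\le4|\lambda_e-\lambda_{e'}|$, it gives $\tilde a/a\ge1-o(\Gamma)$.

\paragraph{Rebalancing.}
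Multiply the bias $p_{e'}$ of the isolated pair by $1+\Gamma/10$. This multiplies $\tilde a$ by $1+\Gamma/10$, and $\tilde b$ by $1-\lambda_{e'}\Gamma/10\ge1-\Gamma/5$. For small enough defects, the resulting probabilities strictly exceed $a$ and $b$, contradicting optimality.
\end{proof}

\subsection{The core and the value}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
At most $3\Lambda/\eps_1$ players have defect at least $\eps_1$. By Lemma~\ref{lem:merge}, at most $2+3\Lambda/\eps_1$ pairs are active. Together with Lemma~\ref{lem:matching}, this shows that all but at most $N$ players are in inactive pairs, for an absolute odd constant $N\ge3$.

By \eqref{eq:pair}, given the other dice, an inactive pair $e$ agrees on Heads with probability at most $p_e$ and on Tails with probability at most $q_e$. We can therefore turn every inactive pair into an isolated pair without lowering $a$ or $b$.

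The remaining players form the core, which we enlarge with pairs until it has exactly $N$ members. A die between the core and an outside pair is now read by at most one player, so it can be simulated inside the core. Finally, replace the biases of the outside pairs by their mean. By the AM--GM inequality, this lowers neither $\prod p_e$ nor $\prod q_e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:value}]
Let $R$ be the compact set of points $(a,b)$ achieved by monotone strategies of $N$ players. For $n=N+2m$ with $m\ge1$, Theorem~\ref{thm:core} and Lemma~\ref{lem:monotone} give
\begin{equation}\label{eq:formula}
\val_n=\max_{(a,b)\in R}\ \max_{p\in[0,1]}\min\bigl(ap^m,b(1-p)^m\bigr)
=\max_{\substack{(a,b)\in R\\ab>0}}\frac{2^{-m}\sqrt{ab}}{\cosh^m\bigl(\ln(a/b)/(2m)\bigr)} .
\end{equation}
Let $c=2^{N/2}\max_R\sqrt{ab}$. This number is algebraic, since $\max_Rab$ is the maximum of finitely many integer polynomials on a cube. Formula \eqref{eq:formula} shows that $2^{n/2}\val_n\le c$. Evaluating it at a maximiser of $ab$ shows that $2^{n/2}\val_n\ge c-O(1/n)$.

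A triangle with fair pairs gives $c\ge\sqrt{8\,a_3(0.36)\,b_3(0.36)}>0.787$. For odd $n$ the matching $M$ misses a player, so Lemma~\ref{lem:matching} bounds $\Lambda$ below by a positive absolute constant. Since $2^n\val_n^2\le\exp(-\Lambda)$, we get $c<1$.

Finally, the first maximum in \eqref{eq:formula} amounts to a constant number of optimisation problems, each with a constant number of variables and degree $O(n)$. They can be solved exactly in polynomial time by Theorem~\ref{thm:real}.
\end{proof}

\section{Algorithms and complexities}\label{sec:algo}

We return to arbitrary dicey games. Let $r$ be the number of dice and $k$ the number of actions of the Devil.

\begin{problem}[Threshold problem]
Given a dicey game and a rational number $t$, does the team have a strategy of value at least $t$?
\end{problem}

By Theorem~\ref{thm:grid}, it suffices to choose a table for each player and a probability vector $(\lambda_{i1},\dots,\lambda_{ik})$ for each die $i$. A table maps the intervals in which the player's dice fall to an action. The requirement is that, for every action $z$ of the Devil,
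\begin{equation}\label{eq:system}
\sum_{j\in\{1,\dots,k\}^r}\operatorname{payoff}(j,z)\prod_{i=1}^r\lambda_{ij_i}\ge t,
\end{equation}
where $\operatorname{payoff}(j,z)$ is determined by the tables.

\subsection{The threshold problem}

\begin{lemma}\label{lem:nexp}
The threshold problem is in $\NEXP$.
\end{lemma}

\begin{proof}
Guess the tables and write out \eqref{eq:system} in exponential time. The system is long, but it has only $rk$ variables, $O(rk+k)$ constraints and degree at most $r$. Its coefficients have polynomial size. By Theorem~\ref{thm:real}, it can be decided in deterministic time exponential in a polynomial of the input size.
\end{proof}

The allocation variant of~\cite{BHT}, in which the team also chooses who sees each die, is in $\NEXP$ for the same reason: guess the allocation too. The reduction in~\cite{BHT} gives the Devil unboundedly many actions. We modify it so that two suffice.

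\begin{lemma}\label{lem:nexphard}
The threshold problem is $\NEXP$-hard when everybody has two actions.
\end{lemma}

\begin{proof}
Take a formula $\forall x_1\dots\forall x_r\,\exists y_1(X_1)\dots\exists y_m(X_m)\,\varphi$, where $\varphi$ is in CNF and $y_j$ may depend only on the set $X_j$ of universal variables. Deciding such formulas is $\NEXP$-hard~\cite{PRA}. Create one player per variable. Die $i$ is seen by $x_i$ and by each $y_j$ with $x_i\in X_j$. Everybody has actions $0$ and $1$. The payoff is $0$ if a clause is violated. Otherwise it is $2$ if all players $x_i$ match the Devil, and $1$ if they do not. The threshold is $1+2^{-r}$.

If the formula is true, fair bits and Skolem functions reach the threshold. Conversely, suppose that it is reached, and let $x_i$ play $1$ with probability $p_i$. These players are independent, and $\min(\prod p_i,\prod(1-p_i))\le2^{-r}$, with equality only if every $p_i$ is $1/2$. So every $p_i$ is $1/2$, and $\varphi$ holds almost surely. For each $i$, independently sample one roll conditioned on $x_i=0$ and one conditioned on $x_i=1$. Almost surely, all $2^r$ combinations of these rolls satisfy $\varphi$. The answers of the players $y_j$ on these rolls are Skolem functions.
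\end{proof}

\subsection{Boundedly many dice per player}

A \emph{$\Sigma$-term} is built from variables and the constants $0,1,-1$ using $+$, $\times$ and operators $\sum_{s=0}^1$. The class $\ERS$ consists of the problems that reduce in polynomial time to the real satisfiability of a Boolean combination of comparisons between $\Sigma$-terms. It satisfies $\ER\subseteq\ERS\subseteq\mathsf{PSPACE}$~\cite{BDLZ}.

\begin{lemma}\label{lem:sigma}
If each player sees at most $d$ dice, with $d$ fixed, the threshold problem is in $\ERS$.
\end{lemma}

\begin{proof}
Each table has at most $k^d$ entries. Encode each entry by existential $0/1$ variables, one per action, with sum $1$. Encode the index $j_i$ in \eqref{eq:system} by summation bits $s_{i1},\dots,s_{ik}$, with weight $\sum_j\lambda_{ij}s_{ij}\prod_{j'\ne j}(1-s_{ij'})$. This weight vanishes unless exactly one of the bits is $1$.

The indicator that a player takes a given action is then a sum of at most $k^d$ products. Multiplying such indicators gives the indicator $m_l$ that the $l$th entry of the payoff list matches. If this entry pays $w_l$, the payoff is $\sum_lw_lm_l\prod_{l'<l}(1-m_{l'})$. After clearing the denominator of $t$ and writing integers by Horner's rule, \eqref{eq:system} is a comparison of $\Sigma$-terms of polynomial size.
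\end{proof}

The lower bound starts from the following normal form.

\begin{lemma}[Appendix~\ref{app:simplex}]\label{lem:simplex}
It is $\ERS$-hard to decide whether a $\Sigma$-term $P(y_1,\dots,y_m)$ vanishes at some probability vector $y$.
\end{lemma}

\begin{lemma}\label{lem:sigmahard}
The threshold problem is $\ERS$-hard when each player has one private die.
\end{lemma}

\begin{proof}
Let $P$ be as in Lemma~\ref{lem:simplex}. Each occurrence of a free variable in $P$ gets a \emph{variable player}, with actions $y_1,\dots,y_m$. Each node $+$ or $\sum$ gets a \emph{bit player}, with actions $0,1$. From their actions we define a number $X_t\in\{-1,0,1\}$ for each subterm $t$.
\begin{itemize}
\item A constant gives itself, and a summation variable gives the bit of its $\sum$ node.
\item An occurrence of $y_i$ gives $1$ if its player plays $y_i$, and $0$ otherwise.
\item A product multiplies the numbers of its children, and a $\sum$ node copies the number of its child.
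\item At a node $+$, the bit selects a child. The node copies the number of that child if all bit players inside the other child play $0$, and gives $0$ otherwise.
\end{itemize}
Suppose that all bits are fair and all variable players use the distribution $y$. Let $h(t)$ be the number of nodes $+$ and $\sum$ in $t$. By induction, the expectation of $X_t$, given the bits of the enclosing sums, is $2^{-h(t)}$ times the value of $t$. Hence $\E X_P=2^{-h(P)}P(y)$.

A Boolean circuit of polynomial size $g$ and fan-in two computes $X_P$ from tests of the form ``this player plays this action''. Add one more bit player for each gate, including the input gates, who guesses its value. The Devil has two actions that pay $X_P$ and $-X_P$, respectively, if all guesses are right, and $0$ otherwise. These payoffs have short lists: first list each local inconsistency with payoff $0$, then read the output gates. With fair guesses, the expected payoffs are $\pm2^{-g-h(P)}P(y)$.

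The Devil's other actions enforce our assumptions, as in~\cite{BHT}. For each bit $s$, two actions pay $\pm(2s-1)$. For each $i$ and each ordered pair $(v,w)$ of variable players, one action pays $\one[v\text{ plays }y_i]-\one[w\text{ plays }y_i]$. A strategy therefore has value at least $0$ exactly when all bits are fair and all variable players use one distribution $y$ with $P(y)=0$.
\end{proof}

Lemmas~\ref{lem:nexp}, \ref{lem:nexphard}, \ref{lem:sigma} and~\ref{lem:sigmahard} together prove Theorem~\ref{thm:complexity}.

For boundedly many dice per player, an upper bound of $\mathsf{NP}^{\ER}$ is stated in~\cite{BHT}. Its proof takes \eqref{eq:system} to have polynomial size. This holds for a fixed number of players, but in general the sum has exponentially many terms. By Lemma~\ref{lem:sigmahard}, the general statement would imply $\ERS\subseteq\mathsf{NP}^{\ER}$.

\section{What remains open}\label{sec:open}

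Theorem~\ref{thm:core} reduces all large odd cliques to one finite core. Our proof gives a very large $N$, however, so the exact value remains open for each odd $n\ge5$. We know of no core that beats the triangle, and we propose the following repair of the conjecture of~\cite{BHT}.

\begin{conjecture}
A triangle with isolated pairs is optimal. That is, for $n=2m+3\ge5$,
\[
\val_n=\max_{0<\alpha<1}\bigl(a_3(\alpha)^{-1/m}+b_3(\alpha)^{-1/m}\bigr)^{-m}.
\]
\end{conjecture}

The product $a_3b_3$ is largest at $\alpha=(7-\sqrt{17})/8$, so this would give $c\approx0.7872$.

\begin{thebibliography}{99}\small
\bibitem{BPR} S.~Basu, R.~Pollack, M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. 2nd edition, Springer, 2006.
\bibitem{BDLZ} M.~Bl\"aser, J.~D\"orfler, M.~Li\'skiewicz, B.~van der Zander. The existential theory of the reals with summation operators. ISAAC 2024. arXiv:2405.04697.
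\bibitem{BHMST} L.~Brice, T.~A.~Henzinger, A.~Montaseri, A.~Shafiee, K.~S.~Thejaswini. Randomise alone, reach as a team. arXiv:2603.07094, 2026.
\bibitem{BHT} L.~Brice, T.~A.~Henzinger, K.~S.~Thejaswini. Dicey games: shared sources of randomness in distributed systems. LICS 2026. arXiv:2601.18303.
\bibitem{CGFS} F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl, J.~B.~Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43, 1986.
\bibitem{EFKY} D.~Ellis, E.~Friedgut, G.~Kindler, A.~Yehudayoff. Geometric stability via information theory. \emph{Discrete Analysis}, 2016.
\bibitem{Finner} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20, 1992.
\bibitem{FKN} E.~Friedgut, G.~Kalai, A.~Naor. Boolean functions whose Fourier transform is concentrated on the first two levels. \emph{Adv. Appl. Math.} 29, 2002.
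\bibitem{Harris} T.~E.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56, 1960.
\bibitem{HLNPS} H.~Huang, N.~Linial, H.~Naves, Y.~Peled, B.~Sudakov. On the densities of cliques and independent sets in graphs. \emph{Combinatorica} 36, 2016.
\bibitem{MS} J.~A.~Mingo, R.~Speicher. Sharp bounds for sums associated to graphs of matrices. \emph{J. Funct. Anal.} 262, 2012.
\bibitem{PRA} G.~Peterson, J.~Reif, S.~Azhar. Lower bounds for multiplayer noncooperative games of incomplete information. \emph{Comput. Math. Appl.} 41, 2001.
\bibitem{Renegar} J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part~I. \emph{J. Symbolic Comput.} 13, 1992.
\bibitem{RWB} M.-O.~Renou, Y.~Wang, S.~Boreiri, S.~Beigi, N.~Gisin, N.~Brunner. Limits on correlations in networks for quantum and no-signaling resources. \emph{Phys. Rev. Lett.} 123, 2019.
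\bibitem{RGW} D.~Rosset, N.~Gisin, E.~Wolfe. Universal bound on the cardinality of local hidden variables in networks. \emph{Quantum Inf. Comput.} 18, 2018.
\bibitem{RS} A.~Rubinstein, M.~Safra. Boolean functions whose Fourier transform is concentrated on pairwise disjoint subsets of the input. arXiv:1512.09045, 2015.
\end{thebibliography}

\appendix

\section{Useful theorems}\label{app:tools}

\begin{theorem}[Finner~\cite{Finner}]
Let $h_1,\dots,h_m\ge0$ be functions of independent random variables, each of which is an argument of at most $r$ of the functions. Then $\E\prod_ih_i\le\prod_i(\E h_i^r)^{1/r}$.
\end{theorem}

\begin{theorem}[Harris~\cite{Harris}]
Under a product measure on $\{0,1\}^m$, any two increasing events are non-negatively correlated, and so are any two decreasing events.
\end{theorem}

\begin{theorem}[Shearer~\cite{CGFS}]
Let $\pi$ be a product measure of full support on $\{0,1\}^m$, and let $\mu$ be any probability measure there. If each coordinate lies in exactly $r$ of the sets $S_i$, then $\sum_iD(\mu_{S_i}\|\pi_{S_i})\le rD(\mu\|\pi)$.
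\end{theorem}

This is equivalent to the usual statement about entropy, because $\ln\pi$ is a sum over coordinates. The case $r=1$ is superadditivity. We also use Pinsker's inequality: the total variation distance between two probability measures $\mu,\mu'$ is at most $\sqrt{D(\mu\|\mu')/2}$.

\begin{theorem}[Real algebraic geometry~\cite{Renegar,BPR}]\label{thm:real}
Consider $m$ polynomials in $s$ variables, of degree at most $d\ge2$, with integer coefficients of at most $L$ bits.
\begin{enumerate}
\item The solvability of a system of sign conditions on them can be decided in time $L^{O(1)}(md)^{O(s)}$.
\item For fixed $s$, cylindrical algebraic decomposition finds in time $(Lmd)^{O(1)}$ an exact algebraic solution that maximises a given coordinate, whenever one exists.
\item If one of the polynomials has a real zero, it has one whose coordinates are at most $2^{Ld^{O(s)}}$ in absolute value.
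\end{enumerate}
\end{theorem}

\section{Proof of Lemma~\ref{lem:dictator}}\label{app:dictator}

\paragraph{Definition of $\delta_v$.}
Order the players. For a player $v$, let $y$ collect the dice she shares with earlier players, and $z$ those she shares with later ones. View $f_v(y,z)$ and $g_v(y,z)$ as kernels of operators from $L^2(y)$ to $L^2(z)$, with operator norms $s_v$ and $t_v$. Put $m_v=\E f_v$. The operator norm is at most the Hilbert--Schmidt norm, so $s_v^2\le m_v$ and $t_v^2\le1-m_v$. Hence
\begin{equation}\label{eq:omega}
\omega_v:=2s_vt_v\le2\sqrt{m_v(1-m_v)}\le1 .
\end{equation}

Let $\Phi_i$ be the probability that the first $i$ players all say Heads, as a function of the dice they share with the remaining players. Then $\Phi_0=1$ and $\Phi_n=a$. We obtain $\Phi_i$ from $\Phi_{i-1}$ by applying the operator of the $i$th player, tensored with an identity. Thus $a\le\prod_vs_v$, and likewise $b\le\prod_vt_v$. It follows that
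\[
\sum_v(1-\omega_v)\le-\sum_v\ln\omega_v\le\Lambda .
\]
Let $\delta_v$ be the mean of $1-\omega_v$ over a uniformly random order. Then $\sum_v\delta_v\le\Lambda$. We now fix $v$ and drop it from the notation.

\paragraph{Two estimates for a fixed order.}
Write $f=m+\phi(y)+\psi(z)+\rho(y,z)$, where $\phi=\E[f\mid y]-m$ and $\psi=\E[f\mid z]-m$. We claim that
\begin{equation}\label{eq:fkn}
\|\phi\|_2^2\,\|\psi\|_2^2\le\|\rho\|_2^2\le2(1-\omega).
\end{equation}

Take independent copies $y',z'$, and put $\det f=f(y,z)f(y',z')-f(y,z')f(y',z)$. If $\theta_i$ are the singular values of $f$, expanding the square gives
\[
\E(\det f)^2=2\Bigl(m^2-\sum_i\theta_i^4\Bigr)\le2(m^2-s^4)\le4(m-s^2).
\]
Likewise $\E(\det g)^2\le4(1-m-t^2)$. Since $g=1-f$,
\[
\det f-\det g=f(y,z)+f(y',z')-f(y,z')-f(y',z),
\]
and the right side has second moment $4\|\rho\|_2^2$. Therefore $4\|\rho\|_2^2\le8(1-s^2-t^2)\le8(1-\omega)$. This is the second inequality of \eqref{eq:fkn}.

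For the first, let $\ell=m+\phi+\psi$, which takes values in $[-1,2]$. The identity $f^2=f$ gives $\ell^2-\ell=\rho\,(1-\ell-f)$, and $|1-\ell-f|\le2$. Multiply by $\phi\psi$ and take expectations. As $\phi$ and $\psi$ are independent and centred, Cauchy--Schwarz gives
\[
2\|\phi\|_2^2\|\psi\|_2^2\le2\|\rho\|_2\|\phi\|_2\|\psi\|_2,
\]
as required.

\paragraph{Averaging over orders.}
Expand $f$ in the orthonormal Fourier basis of $\pi$. Let $w_e$ be the squared coefficient of $\{e\}$, let $w=\sum_ew_e$, and let $w_{\ge2}$ be the total weight on sets of size at least two. Let $d=d(v)$ maximise $w_d$.

For distinct dice $e,e'$ of $v$, the probability that $e$ belongs to $y$ and $e'$ to $z$ is $1/6$. A set of size at least two thus meets both sides, and contributes to $\rho$, with probability at least $1/3$. Averaging \eqref{eq:fkn} gives
\[
w_{\ge2}\le6\delta\qquad\text{and}\qquad w(w-w_d)\le\sum_{e\ne e'}w_ew_{e'}\le12\delta .
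\]
By \eqref{eq:omega}, $m(1-m)\ge1/4-\delta/2$, so $m=1/2+O(\sqrt\delta)$. For small $\delta$ we also get $w=m(1-m)-w_{\ge2}\ge1/8$. Hence
\[
\|f-\E[f\mid x_d]\|_2^2=(w-w_d)+w_{\ge2}\le102\,\delta .
\]
Rounding $\E[f\mid x_d]$ gives a non-increasing Boolean function of $x_d$ that differs from $f$ with probability $O(\delta)$. For small $\delta$ it is not constant, because $m$ is close to $1/2$. It is therefore $1-x_d$, and $p_d=m+O(\delta)=1/2+O(\sqrt\delta)$.\qed

\section{Proof of Lemma~\ref{lem:simplex}}\label{app:simplex}

Write the given formula using only $\wedge$, $\vee$ and atoms $t\ge0$ or $t>0$. Give each subformula a new variable $z$ and one equation. The two kinds of atom get $z=t-u^2$ and $z=tu^2-1$, respectively, with $u$ fresh. A conjunction gets $z=z_1^2+z_2^2$, and a disjunction gets $z=z_1z_2$. Require $z=0$ at the root. Summing the squares of all these equations gives a $\Sigma$-term $F(x)$ that has a real zero exactly when the formula is satisfiable.

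A $\Sigma$-term of size $s$ has degree at most $s$ and coefficients at most $2^s$ in absolute value. By Theorem~\ref{thm:real}, if $F$ has a zero, it has one with $\|x\|_1\le2^{2^l}$, where $l$ is polynomial in $s$.

Homogenise $F$ into a $\Sigma$-term $F^h(x,w)=w^DF(x/w)$, where $D$ is the formal degree of $F$ in $x$. To do so, multiply the summand of lower formal degree at each node $+$ by the appropriate power of $w$. The size remains polynomial. Now consider probability vectors with coordinates $w_0,\dots,w_l$, $x_i^+$, $x_i^-$ and one slack coordinate, subject to
\[
4w_0=1,\qquad w_{j+1}=w_j^2\quad(0\le j<l),\qquad F^h(x^+-x^-,w_l)=0 .
\]
A solution yields the zero $(x^+-x^-)/w_l$ of $F$. Conversely, take a zero with $\|x\|_1\le2^{2^l}$. Set $w_j=4^{-2^j}$, and let $x^\pm$ be the positive and negative parts of $w_lx$. Then $\sum_jw_j\le1/3$ and $\|x^+\|_1+\|x^-\|_1\le1/2$, so the slack coordinate completes a probability vector. The sum of the squares of the displayed equations is the required term $P$.\qed

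\end{document}
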